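\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Nearly-Proper Learning for GMMs in Nearly Linear Time,\\
with Optimal Error, in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

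\begin{document}
\maketitle

\begin{abstract}
Liu, Li and Moitra showed that a distribution on the line that is $\eps$-close to a mixture of $k$ Gaussians can be fitted to accuracy $\wt O(\eps)$ by a mixture of $\wt O(k)$ Gaussians in $\poly(k/\eps)$ time. We improve the running time, the error and the dimension together. Our algorithm runs in $\wt O(k/\eps^2)$ time, which is optimal up to logarithmic factors. Its error is $(2+o(1))\eps$, and no constant below $2$ is possible. It works in every fixed dimension $d$ for components of bounded condition number, with no assumption on their means, scales, weights or separation. We also remove the assumption on the condition number: for arbitrary covariances we obtain the same error in polynomial time with $\wt O(k^d)$ components. As a consequence of the first result, robust model selection up to a polylogarithmic factor takes nearly linear time.
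\end{abstract}

\section{Introduction}

How many Gaussians does it take to explain a data set? A density estimate of arbitrary form says little about this question. To certify that few components suffice, a learner has to produce a Gaussian mixture model (GMM) with few components. Following Liu, Li and Moitra \cite{LLM}, we call a learner \emph{nearly proper} if it competes with all mixtures of $k$ Gaussians ($k$-GMMs) while outputting a mixture of $\wt O(k)$ Gaussians. Here $\wt O$ hides powers of $\log(k/\eps)$.

The main theorem of \cite{LLM} gives such a learner on the real line. From $\wt O(k/\eps^2)$ samples of a distribution $f$ that is $\eps$-close to a $k$-GMM, it finds in $\poly(k/\eps)$ time an $\wt O(k)$-GMM that is $\wt O(\eps)$-close to $f$. This leaves three gaps. $(1)$ The running time is a large polynomial, whereas estimators that are not GMMs can be computed in nearly linear time. $(2)$ The misspecification is amplified by a polylogarithmic factor. $(3)$ The algorithm is a dynamic program over intervals, so it is confined to one dimension. In this work we close the first two gaps, and we do so in every fixed dimension.

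\subsection{Learning and model selection for GMMs}

The dimension $d$ is fixed throughout, and all implicit constants and exponents may depend on it. We say $N(\mu,\Sigma)$ is \emph{$\kappa$-round} if $\sigma^2I\preceq\Sigma\preceq\kappa^2\sigma^2I$ for some $\sigma>0$. Each component of a mixture may have its own $\sigma$. Spherical Gaussians are $1$-round, and so is every univariate Gaussian.

\begin{theorem}\label{thm:main}
Let $k,\kappa\ge1$ and $0<\eps,\gamma,\delta<1/2$. For some
\[
T=k\kappa^d\cdot\poly\big(\gamma^{-1}\log(k\kappa/\eps)\big)
\]
there is an algorithm with the following guarantee. It takes $n=O((T\log T+\log(1/\delta))/\eps^2)$ samples from an arbitrary density $f$ on $\R^d$, runs in time $n\cdot\poly(\gamma^{-1}\log n)$, and outputs a mixture $\wt\M$ of at most $T$ spherical Gaussians. With probability $1-\delta$, every mixture $\M$ of $k$ Gaussians that are $\kappa$-round satisfies
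\begin{equation}\label{eq:main}
\dtv(\wt\M,\M)\le(1+\gamma)\,\dtv(f,\M)+\eps\,.
\end{equation}
In particular $\dtv(\wt\M,f)\le(2+\gamma)\OPT+\eps$, where $\OPT=\inf_\M\dtv(f,\M)$.
\end{theorem}

In the setting of \cite{LLM}, take $d=\kappa=1$ and $\gamma=1/\log(k/\eps)$, and run the algorithm with accuracy $\gamma\eps$. We still use $\wt O(k/\eps^2)$ samples and $\wt O(k)$ components, but the time drops to $\wt O(k/\eps^2)$ and the error to $(2+o(1))\eps$.

These bounds are essentially the best possible. Estimating the weights of $k$ far-apart components already requires $\Omega(k/\eps^2)$ samples, and hence that much time. The constants $1$ and $2$ cannot be lowered by any estimator (Claim~\ref{claim:lower}).

For model selection we obtain the following strengthening of \cite[Theorem 1.2]{LLM}. As in that theorem, the density is assumed to be available.

\begin{corollary}\label{cor:select}
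Let $\kappa,\gamma$ be constants. Suppose we can sample from $f$ and evaluate it. In $\wt O(k/\eps^2)$ time we can distinguish, with probability $0.9$, between the case that $f$ is $\eps$-close to a mixture of $k$ Gaussians that are $\kappa$-round and the case that $f$ is $(2+\gamma)\eps$-far from all mixtures of $\wt O(k)$ spherical Gaussians.
\end{corollary}

\subsection{Arbitrary covariances}

When $d\ge2$, components can be long and thin and can cross one another. Our second result allows this, at the price of more components.

\begin{theorem}\label{thm:general}
Let $0<\eps,\gamma<1/2$, let $f$ be a density on $\R^d$, and let $\M$ be any $k$-GMM on $\R^d$. There is an algorithm that, using $\poly(k/(\eps\gamma))$ time and samples from $f$, outputs a mixture $\wt\M$ of $k^d\cdot\poly(\gamma^{-1}\log(k/\eps))$ Gaussians satisfying \eqref{eq:main} with probability $0.9$.
\end{theorem}

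We do not settle the conjecture of \cite{LLM} that learning with exactly $k$ components is hard, and we do not know the right power of $k$ in Theorem~\ref{thm:general}. The powers of the logarithm in our bounds are large, and we have not tried to optimize them.

\subsection{Related work}

\paragraph{Proper and Nearly-Proper Learning}
The closest work is \cite{LLM}. We take from it the idea of localizing with Gaussian multipliers, and we use its approximation of an interval by Gaussians. Li and Schmidt \cite{LS} learn univariate GMMs properly, in time that is exponential in a power of $k$. He and Cheng \cite{HC} give a proper estimator for identity-covariance mixtures that runs in polynomial time when $k$ is fixed. For axis-aligned Gaussians in fixed dimension, Bhaskara, Suresh and Zadimoghaddam \cite{BSZ} output $O(k/\eps^3)$ components using roughly $(k/\eps^3)^d$ samples and time. In both of our theorems the number of components is polylogarithmic in $1/\eps$.

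\paragraph{Fast Density Estimation}
On the line, piecewise polynomials can be learned in polynomial time \cite{CDSS} and in nearly linear time \cite{ADLS}. Hao, Jain, Orlitsky and Ravindrakumar \cite{TURF} bring the approximation factor arbitrarily close to $2$ by adjusting a polynomial to match the empirical masses on a fine partition. Our Lemma~\ref{lem:reweight} is a multiplicative version of their step. Diakonikolas, Li and Schmidt \cite{DLS} learn multidimensional histograms in nearly linear time by splitting dyadic boxes of large discrepancy, and our partition is in the same spirit. None of these algorithms outputs a GMM. The optimal factors $2$ and $3$ for general improper and proper density estimation are studied in \cite{CDSS2,BKM}.

\section{Technical overview}

\subsection{Well-conditioned case}

On a cube that is smaller than every component meeting it, a GMM is essentially a polynomial of logarithmic degree. It is also essentially a nonnegative combination of polylogarithmically many fixed Gaussians. We fit such a combination to a small histogram by linear programming. We then rescale the fit on each cell of a finer grid so that it matches the empirical mass there. Rescaling does not amplify the noise and it preserves nonnegativity. This is the source of the constant $1+\gamma$.

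\subsection{Localization}

We do not search for the best partition. Instead we fix a threshold $\tau$ and use the largest dyadic cubes near which all local fits, at all smaller scales, have error at most $\tau$. These cubes need not be well-conditioned for the true mixture, because the noise can hide a narrow component. However, a noise level of $\eta$ creates only about $\eta/\tau$ cubes that matter, and hidden components cost only $\wt O(k\tau)$ beyond the noise that hides them. So we can take $\tau$ to be $\gamma\eta/\wt O(k)$. A counting argument makes these bounds independent of the ratios between the scales.

The tests on neighboring cubes overlap, so the resulting estimate has only small jumps. We can therefore glue its pieces with a partition of unity made of spherical Gaussians. For arbitrary covariances, we replace the cubes by the simplices of a cutting and find a good cutting by multiplicative weights.

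\subsection{Abstracting away the samples}

For probability measures $\nu$ and $\M$, let $d_T(\nu,\M)=\sup_A|\nu(A)-\M(A)|$, where $A$ ranges over unions of at most $T$ axis-parallel boxes, possibly unbounded. Our main lemma is deterministic.

\begin{lemma}\label{lem:det}
For some $T$ as in Theorem~\ref{thm:main}, the following holds. Given the uniform distribution $\nu$ on $n\ge T/\eps$ distinct points, we can compute in time $n\cdot\poly(\gamma^{-1}\log n)$ a mixture $\wt\M$ of at most $T$ spherical Gaussians such that
\[
\dtv(\wt\M,\M)\le(1+O(\gamma))\big(d_T(\nu,\M)+\eps\big)
\]
for every mixture $\M$ of $k$ Gaussians that are $\kappa$-round.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Unions of $T$ boxes have VC dimension $O(T\log T)$. By the VC inequality \cite{DL}, the empirical measure $\nu$ satisfies $d_T(\nu,f)\le\eps$ with probability $1-\delta$. Then $d_T(\nu,\M)\le\dtv(f,\M)+\eps$ for all $\M$. Apply Lemma~\ref{lem:det} and rescale $\eps$ and $\gamma$ by constants.
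\end{proof}

\begin{remark}
The same proof gives error $(1+\gamma)\eta+\eps$ when an adversary inspects a sample from $\M$ and replaces an $\eta$ fraction of it. Extra copies of repeated points can first be moved to arbitrary distinct locations.
\end{remark}

\subsection{Hypothesis testing for model selection}

\begin{proof}[Proof of Corollary~\ref{cor:select}]
Run Theorem~\ref{thm:main} with $\gamma/4$ and $\gamma\eps/4$ in place of $\gamma$ and $\eps$. In the first case $\dtv(\wt\M,f)\le(2+\gamma/2)\eps$, and in the second case this distance is at least $(2+\gamma)\eps$. The distance equals $\mathbb E_{x\sim f}(1-\wt\M(x)/f(x))_+$, so $O(1/\eps^2)$ fresh samples separate the two cases. Each evaluation of $\wt\M$ takes $\wt O(k)$ time.
\end{proof}

\subsection{Paper organization}

Section~\ref{sec:well} treats the well-conditioned case and Section~\ref{sec:approx} builds the partition of unity. Section~\ref{sec:full} proves Lemma~\ref{lem:det} and Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:tools} contains two basic tools and the lower bounds.

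\paragraph{Conventions}
We work in the real RAM model with floor, exponential and logarithm. Distances $|x-y|$ and diameters are in $\ell_\infty$, and $\|x\|$ is the Euclidean norm. For a set $A$ we write $|A|$ for its volume, $p(A)=\int_Ap$ and $\|p\|_A=\int_A|p|$. Dyadic cubes are half-open, and two cubes \emph{touch} if their closures meet. The side of a cube $Q$ is $s(Q)$, and $3Q$ is its concentric dilate. For a power of two $K$, the set $Q/K$ consists of the $K^d$ dyadic subcubes of side $s(Q)/K$. We put $Q_0=[0,1)^d$ and
\[
L=\lceil C_0\log(k\kappa/(\eps\gamma))\rceil,\qquad \xi=2^{-L}.
\]
The constants $C,C_1,C_2$ depend only on $d$, and $C$ may change from line to line. The constant $C_0$ is chosen last. A quantity is \emph{negligible} if it is at most $\xi\cdot\poly(k\kappa L/(\eps\gamma))$. For large $C_0$, each negligible quantity below is smaller than any required fixed power of $\eps\gamma/(k\kappa L)$.

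\appendix

\section{Well-Conditioned Case}\label{sec:well}

Let $\mathcal P$ be the space of polynomials of degree at most $10L$ in each variable. Let $S_0=\{y\ge0:\sum_jy_j\le1\}$ be the standard simplex, and set $s(S_0)=1$.

\begin{claim}
There is a power of two $\Lambda$ with $L\le\Lambda\le\poly(L)$ such that the following holds. If $U$ is a cube or $S_0$, if $q\in\mathcal P$, and if $x,y\in U$, then
\begin{equation}\label{eq:markov}
|q(x)|\le\Lambda\frac{\|q\|_U}{|U|},\qquad |q(x)-q(y)|\le\frac\Lambda2\cdot\frac{|x-y|}{s(U)}\cdot\frac{\|q\|_U}{|U|}\,.
\end{equation}
If $U$ is a dyadic cube then also
\begin{equation}\label{eq:hist}
\|q\|_U\le2\sum_{R\in U/\Lambda}|q(R)|\,.
\end{equation}
\end{claim}
\begin{proof}
Markov's inequality for convex bodies \cite{Wil} gives $\sup_U\|\nabla q\|\le CL^2\sup_U|q|/s(U)$. Hence $|q|\ge\frac12\sup_U|q|$ on a copy of $U$ shrunk by a factor $CL^2$ about a maximizer. These two facts give \eqref{eq:markov}. By \eqref{eq:markov}, each $R\in U/\Lambda$ has $\|q\|_R\le|q(R)|+\frac12\|q\|_U|R|/|U|$. Summing over $R$ gives \eqref{eq:hist}.
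\end{proof}

\begin{definition}[Local Cone]
Let $Q$ be a dyadic cube with center $c$ and side $s$. Let $Z_Q=\{z\in(s/L)\Z^d:|z-c|\le Ls\}$ and $G_z=N(z,s^2I)$. Let $P_z\in\mathcal P$ be the product of the degree-$10L$ Taylor polynomials at $c$ of the $d$ univariate factors of $G_z$. The cone $\cC_Q$ consists of all $p=\sum_{z\in Z_Q}w_zP_z$ with $w_z\ge0$. For such a combination we write $\bar p=\sum_zw_zG_z$.
\end{definition}

\begin{lemma}\label{lem:cone}
Let $Q$ have side $s$ and let $p\in\cC_Q$ be nonzero.
\begin{enumerate}
\item On $3Q$ we have $|p-\bar p|\le\xi\bar p$. In particular $p>0$ there.
\item If $L\le K\le1/\xi$ and $x,y\in3Q$ satisfy $|x-y|\le3s/K$, then $|p(x)/p(y)-1|\le CL/K$.
\item The total mass of $\bar p$ is at most $e^{CL^2}|Q|\inf_Qp$.
\item For every Gaussian $G=N(\mu,\Sigma)$ with $\Sigma\succeq4s^2I$, some $q\in\cC_Q$ has $\|G-q\|_{3Q}\le C\xi$.
\end{enumerate}
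\end{lemma}
\begin{proof}
In the variable $y=(x_j-c_j)/s$, a factor of $G_z$ is proportional to $e^{ty-y^2/2}$ with $|t|\le L$. This is at most $e^{3L+5}$ in modulus on the complex disc $|y|\le3$, and at least $e^{-2L-2}$ on $[-3/2,3/2]$. By Cauchy's estimate, the Taylor polynomial has relative error at most $2^{-10L}e^{5L+7}\le\xi^2$ on that interval. This gives part~1. Part~2 follows because $\|\nabla\log G_z\|\le CL/s$ on $3Q$. Part~3 follows because $G_z\ge e^{-CL^2}/|Q|$ on $Q$.

For part~4, write $G(x)=\int G_z(x)\phi(z)\,dz$ with $\phi=N(\mu,\Sigma-s^2I)$. As functions of $z$, both $\phi$ and the integrand are multiples of Gaussian densities with covariance at least $\frac34s^2I$. By Fact~\ref{fact:poisson}, their Riemann sums over $(s/L)\Z^d$ have relative error at most $\xi$. So $G$ is within a factor $1\pm2\xi$ of a sum $\sum_zw_zG_z$ over this lattice with $w_z\ge0$ and $\sum_zw_z\le2$. Each $z\notin Z_Q$ has $G_z(3Q)\le\xi$. Discard these terms and apply part~1.
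\end{proof}

The next lemma upgrades a rough fit. We bound one-sided errors because $\dtv(\M,\wt\M)=\int(\M-\wt\M)_+$.

\begin{lemma}\label{lem:reweight}
Let $U$ be a dyadic subcube of $Q$, or let $U=S_0$ and $Q=Q_0$. Let $p\in\cC_Q$ be nonzero, let $\nu$ be a finite measure, and let $\Lambda\le K\le1/\xi$. Partition $U$ into sets $R$ of positive volume and diameter at most $s(U)/K$. Define the \emph{reweighting} of $p$ by $h=p\cdot\nu(R)/p(R)$ on each $R$. Then $\|h-p\|_U=\sum_R|\nu(R)-p(R)|$, and every $q\in\mathcal P$ satisfies
\[
\int_U(q-h)_+\le\sum_R\big(q(R)-\nu(R)\big)_++\frac{C\Lambda}K\|q-p\|_U\,.
\]
\end{lemma}
\begin{proof}
The identity is immediate. Put $e=q-p$. On $R$ we have
\[
q-h=\big(q(R)-\nu(R)\big)\frac p{p(R)}+\Big(e-\frac{e(R)}{|R|}\Big)+e(R)\Big(\frac1{|R|}-\frac p{p(R)}\Big)\,.
\]
The positive part of the first term integrates to $(q(R)-\nu(R))_+$. By \eqref{eq:markov}, the second term is at most $\Lambda\|e\|_U/(K|U|)$ in absolute value. By part~2 of Lemma~\ref{lem:cone}, the third term has $L^1$ norm at most $CL|e(R)|/K$ on $R$. Now sum over $R$.
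\end{proof}

\section{Function Approximations Using Gaussians}\label{sec:approx}

A \emph{spherical sum} is a nonnegative combination of spherical Gaussians. A product of spherical sums is again a spherical sum.

Call a locally finite partition $\cR$ of $\R^d$ into dyadic cubes \emph{graded} if touching cubes have sides within a factor of $2$. In a graded partition, every dyadic cube of side $s(R)/2$ that touches $R\in\cR$ lies inside a single member of $\cR$. Otherwise a member of side at most $s(R)/4$ would touch $R$.

\begin{lemma}\label{lem:unity}
Let $\cR'$ be a finite subset of a graded partition $\cR$, and let $0<\beta,\zeta\le1/4$. Write $R^+$ for the set of points within distance $\beta s(R)$ of $R$. There are functions $\chi_R:\R^d\to[0,1]$, for $R\in\cR'$, with the following properties.
\begin{enumerate}
\item Each $\chi_R$ vanishes outside $R^+$, and $\sum_R\chi_R=1$ on the union of $\cR'$.
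\item Each $\chi_R$ is uniformly within $\zeta$ of an explicit spherical sum $\wt\chi_R$ with $\poly(\beta^{-1}\log(1/\zeta))$ terms.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=C\log(1/\zeta)$. For $R$ of side $s$, put $r=\beta s/(2\ell)$, and put $m_z=(r/\ell)^dN(z,r^2I)$ for $z\in(r/\ell)\Z^d$. By Fact~\ref{fact:poisson}, $|\sum_zm_z(x)-1|\le2^{-\ell}$ for all $x$. The terms with $|z-x|>\ell r=\beta s/2$ contribute at most $Ce^{-\ell^2/4}\le2^{-\ell}$. Define
\[
u_R=\sum_{\dist(z,R)\le\beta s/2}m_z\,,\qquad v_R=\sum_{\beta s/2<\dist(z,R)\le8s}m_z\,.
\]
Let $\theta_R$ equal $1$ on $R$, equal $0$ outside $R^+$, and equal $\min(u_R,1)$ in between. Then $|u_R-\theta_R|\le C2^{-\ell}$ and $v_R\le2$ everywhere. Within distance $7s$ of $R$ we also have $|v_R-(1-\theta_R)|\le C2^{-\ell}$.

Order $\cR'$ arbitrarily. Let $\mathcal N(R)$ be the set of earlier cubes $V$ such that $V^+$ meets $R^+$, and set
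\[
\chi_R=\theta_R\prod_{V\in\mathcal N(R)}(1-\theta_V)\,,\qquad\wt\chi_R=u_R\prod_{V\in\mathcal N(R)}v_V\,.
\]
Including all the other earlier cubes in the first product would not change it. So the sum telescopes to $\sum_R\chi_R=1-\prod_R(1-\theta_R)$, which proves part~1.

If $V\in\mathcal N(R)$, then a point of $V^+\cap R^+$ lies in a member of $\cR$ that touches both $V$ and $R$. The sides of $V$ and $R$ are thus within a factor of $4$. It follows that $|\mathcal N(R)|\le C$ and that $R^+$ lies within distance $7s(V)$ of $V$. Hence $|\wt\chi_R-\chi_R|\le C2^{-\ell}$ on $R^+$. Outside $R^+$ the same bound holds because $u_R\le2^{-\ell}$. Finally, each of the at most $C$ factors of $\wt\chi_R$ has at most $(C\ell^2/\beta)^d$ terms.
\end{proof}

For Theorem~\ref{thm:general} we also use the following result of Liu, Li and Moitra.

\begin{theorem}[{\cite[Theorem B.3]{LLM}}]\label{thm:interval}
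For $l>0$ and $0<\zeta<0.1$, there is an explicit nonnegative combination $I$ of $O(\log^2(1/\zeta))$ univariate Gaussians such that $I\le1+\zeta$ everywhere, $I\ge1-\zeta$ on $[-l,l]$, and $I(x)\le\zeta$ for $|x|\ge(1+\zeta)l$.
\end{theorem}

\section{Nearly-Properly Learning GMMs: Full Version}\label{sec:full}

We now prove Lemma~\ref{lem:det}. After a translation and a dilation, the $n$ points lie in $Q_0$. All dyadic cubes in this section have side at most $1$.

\subsection{Localizing with Dyadic Cubes}

Fix a threshold $\tau\ge1/n$. Let $\mathcal B(Q)$ be the set of dyadic cubes of side $s(Q)/(2\Lambda)$ inside $3Q$, and define
\[
\err(Q)=\min_{p\in\cC_Q}\sum_{R\in\mathcal B(Q)}|\nu(R)-p(R)|\,.
\]

\begin{definition}
A cube $Q$ is \emph{flagged} if $\err(Q)>\tau$. If $Q$ is not flagged, we fix a nonzero $p_Q\in\cC_Q$ for which the sum above is at most $2\tau$. A cube $Q$ is \emph{calm} if no dyadic $R\subseteq3Q$ with $s(R)\le s(Q)$ is flagged. A \emph{cell} is a maximal calm cube. A cell $Q$ is \emph{heavy} if $\nu(Q)\ge6^{-d}\tau$.
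\end{definition}

Taking $p=0$ shows that $\err(Q)\le\nu(3Q)$. The points are distinct, so all sufficiently small cubes are calm, and the cells partition $\R^d$. This partition is graded. Indeed, if $Q'$ touches a calm cube $Q$ and $s(Q')\le s(Q)/2$, then $3Q'\subseteq3Q$ and so $Q'$ is calm. A cell of side at most $s(Q)/4$ touching $Q$ would therefore have a calm parent.

The fit on a calm cube remains accurate at all smaller scales.

\begin{claim}\label{claim:disc}
If $Q$ is calm and $R\subseteq3Q$ is dyadic with $s(R)\le s(Q)$, then $|\nu(R)-p_Q(R)|\le C\Lambda\tau$.
\end{claim}
\begin{proof}
If $s(R)=s(Q)$, then $R$ is a union of members of $\mathcal B(Q)$ and the claim is clear. Otherwise let $R_0=Q$, and let $R_1\supset\dots\supset R_j=R$ be the dyadic cubes containing $R$ with $s(R_i)=2^{-i}s(Q)$. None of these is flagged. Both $p_{R_{i-1}}$ and $p_{R_i}$ match $\nu$ on the cubes of $R_i/\Lambda$ with total error at most $2\tau$. By \eqref{eq:hist}, $\|p_{R_{i-1}}-p_{R_i}\|_{R_i}\le8\tau$. By \eqref{eq:markov},
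\[
|p_{R_{i-1}}(R)-p_{R_i}(R)|\le8\Lambda\tau\,|R|/|R_i|\,.
\]
Sum this geometric series and use $|p_R(R)-\nu(R)|\le2\tau$.
\end{proof}

Call a finite set $X$ a \emph{guard set} if every flagged cube $R$ has $\dist(R,X)\le3s(R)$.

\begin{claim}\label{claim:guard}
The centers of the heavy cells form a guard set.
\end{claim}
\begin{proof}
We use induction on the side of the flagged cube $R$. Since $\nu(3R)>\tau$, some dyadic $R'\subseteq3R$ of side $s(R)/2$ has $\nu(R')>6^{-d}\tau$. The parent of $R'$ touches $R$ and has the same side, so it is not calm. If $R'$ is calm, it is therefore a heavy cell and we are done. Otherwise $3R'$ contains a flagged cube of side at most $s(R)/2$. That cube lies within distance $\frac32s(R)$ of $R$, and by induction it has a heavy center within distance $\frac32s(R)$.
\end{proof}

\subsection{Structural Properties}

Fix $\M=\sum_iw_iN(\mu_i,\Sigma_i)$ with $\sigma_i^2I\preceq\Sigma_i\preceq\kappa^2\sigma_i^2I$, and put
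\[
\eta=d_T(\nu,\M)+\eps\,.
\]
Note that any family of at most $T$ disjoint cubes has $\sum_R|\nu(R)-\M(R)|\le2\eta$.

Component $i$ has mass at most $\xi$ outside the box $B_i=\{x:|x-\mu_i|\le\kappa L\sigma_i\}$. Call $Q$ \emph{tame} if for each $i$, either $\sigma_i\ge2s(Q)$ or $B_i\cap3Q=\emptyset$. Subcubes of tame cubes are tame. By part~4 of Lemma~\ref{lem:cone}, each tame $Q$ has some $q_Q\in\cC_Q$ with
\begin{equation}\label{eq:tame}
\|\M-q_Q\|_{3Q}\le C\xi\,.
\end{equation}
The \emph{anchors} are the points of the sets $(\mu_i+\sigma_i\Z^d)\cap B_i$. There are at most $a=k(3\kappa L)^d$ of them. Every point of $B_i$ is within $\sigma_i$ of an anchor of component $i$. So a cube $Q$ that is not tame has an anchor within distance $3s(Q)$.

Let $\mathcal U$ be the partition of $Q_0$ into maximal cubes that are both calm and tame. It refines the partition of $Q_0$ into cells. Call $U\in\mathcal U$ \emph{relevant} if, for some $i$, it meets $B_i$ and has $s(U)\ge\xi\sigma_i$.

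\begin{lemma}\label{lem:structure}
Let $X$ be any guard set.
\begin{enumerate}
\item At most $C_1L(|X|+a)$ cubes of $\mathcal U$ are relevant, where $C_1\ge1$.
\item At most $CLa$ relevant cubes are not cells.
\item The cubes of $\mathcal U$ that are not relevant have total $\M$-mass at most $C\xi(|X|+a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ consist of $X$ and the anchors. If $U\in\mathcal U$ is not $Q_0$, then its parent fails to be calm or fails to be tame. In both cases some $x\in Y$ lies within distance $Cs(U)$ of $U$. If $U$ is not a cell then its parent is calm, so we may take $x$ to be an anchor.

Suppose $U$ is relevant because of component $i$. Since $U$ is tame, $\xi\sigma_i\le s(U)\le\sigma_i/2$. Within distance $C\sigma_i$ of $U$ there are two anchors that are exactly $\sigma_i$ apart. One of them, say $y$, satisfies
\[
s(U)\le\sigma_i/2\le|x-y|\le C\sigma_i\le C2^Ls(U)\,.
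\]
Applying Lemma~\ref{lem:count} to $Y$ gives part~1. Applying it to the anchors alone gives part~2.

A cube of $\mathcal U$ that meets $B_i$ and is not relevant has side less than $\xi\sigma_i$. It is either $Q_0$ or lies within $C\xi\sigma_i$ of $Y$. These cubes therefore have total volume at most $C|Y|(\xi\sigma_i)^d$. The density of component $i$ is at most $\sigma_i^{-d}$, and part~3 follows.
\end{proof}

We now fix the remaining parameters. Let $K$ be the least power of two with $K\ge L^2\Lambda^{d+2}/\gamma$, and set
\[
b=\lceil aL\Lambda K^d/\gamma\rceil,\qquad H=C_2Lb,\qquad N_0=2C_1LH,
\]
where $C_2=6C_1+6^d$. We take $T$ to be a large enough quantity of the form $k\kappa^d\poly(L/\gamma)$. It then exceeds the size of each family of boxes to which we apply $d_T$, and also the number of output components.

\begin{lemma}\label{lem:heavy}
If $\tau\ge\eta/b$, then there are at most $H$ heavy cells.
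\end{lemma}
\begin{proof}
There are finitely many flagged cubes. Go through the tame ones in order of increasing side, and select $Q$ whenever $3Q$ is disjoint from $3Q'$ for all previously selected $Q'$. The centers of the selected cubes, together with the anchors, form a guard set. By \eqref{eq:tame}, each selected $Q$ has
\[
\sum_{R\in\mathcal B(Q)}|\nu(R)-\M(R)|\ge\err(Q)-C\xi>\tau/2\,.
\]
If $4b+1$ cubes were selected, these sums would total more than $2\eta$. So the guard set has at most $4b+a\le5b$ points.

By Lemma~\ref{lem:structure}, at most $6C_1Lb$ cells contain a relevant cube, and the other cells in $Q_0$ have negligible total $\M$-mass. Any $6^db+1$ of those other cells thus have total $\nu$-mass at most $\eta\le b\tau$, so they cannot all be heavy.
\end{proof}

\subsection{Finishing the Proof}

The algorithm has three steps, none of which depends on $\M$.
\begin{enumerate}
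\item Find the smallest $\tau\in\{2^j\eps/b:j\ge0\}$ for which there are at most $H$ heavy cells.
\item \emph{Keep} the $\lceil2N_0/\gamma\rceil$ nonempty cells of largest $\nu$-mass, or all nonempty cells if there are fewer. On each kept cell $Q$, let $h$ be the reweighting of $p_Q$ on $Q/K$. Set $h=0$ elsewhere.
\item Replace $h$ by the spherical sum of Lemma~\ref{lem:smooth} and normalize it.
\end{enumerate}
We have $\tau\ge\eps/b\ge1/n$. Since $\eta\ge\eps$, Lemma~\ref{lem:heavy} gives
\begin{equation}\label{eq:tau}
\tau\le2\eta/b\,,\qquad\text{and so}\qquad N_0\tau\le CL^2\eta\,.
\end{equation}
By Claim~\ref{claim:guard} and Lemma~\ref{lem:structure}, at most $N_0$ cubes of $\mathcal U$ are relevant, and the rest have negligible total $\M$-mass. All heavy cells are kept, and $\int h\le1$.

\begin{lemma}\label{lem:error}
We have $\int(\M-h)_+\le(1+C\gamma)\eta$.
\end{lemma}
\begin{proof}
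For a relevant $U$, let $Q(U)$ be the cell containing it, and let $h_U$ be the reweighting of $p_{Q(U)}$ on $U/K$. By \eqref{eq:tame} and Lemma~\ref{lem:reweight}, up to a negligible term, $\int(\M-h)_+$ is at most $E_1+E_2+E_3$, where
\begin{gather*}
E_1=\M(\R^d\setminus Q_0)+\sum_U\sum_{R\in U/K}\big(\M(R)-\nu(R)\big)_+\,,\\
E_2=\frac{C\Lambda}K\sum_U\|q_U-p_{Q(U)}\|_U\,,\qquad E_3=\sum_U\|h_U-h\|_U\,.
\end{gather*}
All sums are over relevant $U$. The term $E_1$ equals $\M(A)-\nu(A)$ for a union $A$ of at most $N_0K^d+2d$ boxes. Hence $E_1\le\eta$.

To bound $E_2$, apply \eqref{eq:hist} and compare $q_U$ with $\M$, then $\M$ with $\nu$, then $\nu$ with $p_{Q(U)}$. By \eqref{eq:tame}, Claim~\ref{claim:disc} and \eqref{eq:tau},
\[
\sum_U\|q_U-p_{Q(U)}\|_U\le CN_0\xi+4\eta+CN_0\Lambda^{d+1}\tau\le CL^2\Lambda^{d+1}\eta\,.
\]
The choice of $K$ gives $E_2\le C\gamma\eta$.

For $E_3$, first suppose that $Q(U)$ is not kept. Then $\|h_U-h\|_U=\nu(U)$. If this is positive, then at least $N_0/\gamma$ kept cells contain no relevant cube. Each of them has $\nu$-mass at least $\nu(U)$, and together they have $\nu$-mass at most $\eta$. So $\nu(U)\le\gamma\eta/N_0$, and these terms contribute at most $\gamma\eta$ in total.

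Next suppose that $Q=Q(U)$ is kept. If $U=Q$, the term is zero. At most $CLa$ relevant cubes have $U\ne Q$. For each of them, Lemma~\ref{lem:reweight} and Claim~\ref{claim:disc} give
\[
\|h_U-h\|_U\le\|h_U-p_Q\|_U+\|h-p_Q\|_Q\le CK^d\Lambda\tau\,.
\]
These terms contribute at most $CLaK^d\Lambda\tau$, which is at most $C\gamma\eta$ by \eqref{eq:tau} and the choice of $b$.
\end{proof}

\begin{lemma}\label{lem:smooth}
We can compute a spherical sum $g$ with $k\kappa^d\poly(L/\gamma)$ terms such that $\|g-h\|_1\le C\gamma\eta$.
\end{lemma}
\begin{proof}
Let $\cR$ be the union of the families $Q/K$ over all cells $Q$. This is a graded partition. Let $\cR'$ be the part that comes from kept cells, so $|\cR'|\le CN_0K^d/\gamma$. For $R\in\cR'$ inside the cell $Q$, put $g_R=p_Q\cdot\nu(R)/p_Q(R)$. Thus $g_R\in\cC_Q$ and $h=g_R$ on $R$.

We first show that $g_R$ stays close to $h$ just outside $R$. Let $V$ be a dyadic cube of side $s(R)/2$ that touches $R$, and let $V'\in V/\Lambda$. Part~2 of Lemma~\ref{lem:cone} gives $p_Q(V')\le Cp_Q(R)$. By Claim~\ref{claim:disc},
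\[
|g_R(V')-\nu(V')|\le|\nu(R)-p_Q(R)|\frac{p_Q(V')}{p_Q(R)}+|p_Q(V')-\nu(V')|\le C\Lambda\tau\,.
\]
The cube $V$ lies in a single $R'\in\cR$. If $R'\in\cR'$, then $h=g_{R'}$ on $V$, and the same calculation gives $|h(V')-\nu(V')|\le C\Lambda\tau$. Otherwise $h=0$ on $V$, and this bound holds because the cell containing $V$ is not heavy. In both cases $g_R-h$ agrees on $V$ with a member of $\mathcal P$. So \eqref{eq:hist} and \eqref{eq:markov} give
\begin{equation}\label{eq:jump}
\sup_V|g_R-h|\le C\Lambda^{d+2}\tau/|R|\,.
\end{equation}

Apply Lemma~\ref{lem:unity} with $\beta=\gamma/K^{d+1}$ and $\zeta=e^{-L^3}$. We have $h=\sum_R\chi_Rh$. The set $R^+\setminus R$ has volume at most $C\beta|R|$ and is covered by cubes $V$ as above. By \eqref{eq:jump} and \eqref{eq:tau},
\[
\Big\|\sum_R\chi_Rg_R-h\Big\|_1\le\sum_R\|g_R-h\|_{R^+\setminus R}\le C|\cR'|\beta\Lambda^{d+2}\tau\le C\beta K^{d+1}\eta=C\gamma\eta\,.
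\]
Now let $g=\sum_R\wt\chi_R\,\bar g_R$. This is a spherical sum of the stated size. By part~1 of Lemma~\ref{lem:cone}, replacing $g_R$ with $\bar g_R$ costs a negligible amount. By part~3, $\bar g_R$ has mass at most $e^{CL^2}K^d$. So replacing $\chi_R$ with $\wt\chi_R$ costs at most $|\cR'|\zeta e^{CL^2}K^d$, which is also negligible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
By Lemmas~\ref{lem:error} and~\ref{lem:smooth}, $\int(\M-g)_+\le(1+C\gamma)\eta$ and $\int g\le1+C\gamma\eta$. If $\int g>1$, divide $g$ by its integral, which changes it by at most $C\gamma\eta$ in $L^1$. Otherwise add one spherical Gaussian that carries the missing mass. The result $\wt\M$ satisfies
\[
\dtv(\wt\M,\M)=\int(\M-\wt\M)_+\le(1+C\gamma)\eta\,.
\]
We bound the running time next.
\end{proof}

\subsection{Implementation of Computations}

There are $O(L)$ thresholds to try. For each one we must list the nonempty cells, even though the dyadic tree may be arbitrarily deep. A range tree \cite{BCKO}, built in $n\,\poly(\log n)$ time, returns the number and the bounding box of the points in any box in $\poly(\log n)$ time. Rescale each $P_z$ to equal $1$ at the center of $Q$ and measure lengths in units of $s(Q)$. Then $\err(Q)$ is a linear program with rational data of size $\poly(L,\log n)$.

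Call $Q$ \emph{busy} if the points in $5Q$ have diameter more than $s(Q)/(2\Lambda)$. There are $O(nL)$ busy cubes. To see this, take points $x,y$ realizing the diameter, and apply Lemma~\ref{lem:count} to the cube of side $s(Q)/(2\Lambda)$ containing $x$. Each such small cube arises from at most $5^d$ busy cubes.

\begin{claim}\label{claim:spike}
If $Q$ is not busy, then $\err(Q)=\nu(3Q)$.
\end{claim}
\begin{proof}
The points in $3Q$ lie in a union $A$ of at most $2^d$ members of $\mathcal B(Q)$. By \eqref{eq:markov} on the cube $3Q$, every $p\in\cC_Q$ has $p(A)\le2^d\Lambda(6\Lambda)^{-d}p(3Q)\le p(3Q)/3$. The objective is therefore at least $\nu(3Q)-p(A)+p(3Q\setminus A)\ge\nu(3Q)$. This value is attained by $p=0$.
\end{proof}

So if $Q$ is not busy, it contains a flagged cube exactly when $\nu(3Q)>\tau$. If $Q$ is busy, we decide whether it contains a flagged cube by solving its linear program and recursing on its children, storing all answers. Testing whether a cube is calm takes $3^d$ such queries.

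To list the nonempty cells, descend from $Q_0$ through nonempty cubes and stop at calm ones. At a busy cube that is not calm, visit the children. Suppose instead that $Q$ is neither busy nor calm. Then the points in $5Q$ have mass more than $\tau\ge1/n$, so their diameter $\rho$ is positive. By Claim~\ref{claim:spike}, every nonempty subcube of side at least $2\Lambda\rho$ is flagged. We may thus jump to the at most $2^d$ nonempty subcubes whose side is the largest power of two below $2\Lambda\rho$. These subcubes are busy. Every visited cube is $Q_0$, a busy cube, or a child of a busy cube.

In total we solve $O(nL^2)$ linear programs and make $O(nL^2)$ range queries. The sets $\mathcal N(R)$ are found by dictionary lookups, so the remaining work is $\poly(L/\gamma,\log n)$ per kept cell. Since $n\ge T/\eps$, we have $L=O(\log n)$, and the stated running time follows.

\section{Arbitrary Covariances: Full Version}\label{sec:general}

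We prove Theorem~\ref{thm:general}. Take $\kappa=1$ in the definition of $L$, and assume that $1/\eps$ is an integer. Write $\M=\sum_iw_iG_i$ and $\eta=\dtv(f,\M)$. A hyperplane \emph{crosses} a simplex if it meets its interior. We use the cutting lemma in the following form.

\begin{theorem}[\cite{Mat,Cha}]\label{thm:cutting}
Given a simplex in $\R^d$, a finite set of weighted hyperplanes and $r\ge1$, we can partition the simplex into $O(r^d)$ simplices, each crossed by at most a $1/r$ fraction of the total weight. The running time is polynomial in $r$ and the number of hyperplanes.
\end{theorem}

\subsection{Candidate Hyperplanes}

Call component $i$ \emph{visible} if $w_i\ge\eps/k$ and $\int\min(f,w_iG_i)\ge\gamma w_i$. Let $\M'$ be the weighted sum of the visible components, and let $w$ be the total weight of the others. The function $t\mapsto(t-f(x))_+$ is superadditive on $t\ge0$. Hence $\eta\ge\int(\M'-f)_++(1-\gamma)(w-\eps)$, which gives
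\begin{equation}\label{eq:visible}
w+\int(\M'-f)_+\le(1+2\gamma)\eta+\eps\,,\qquad\|\M'-f\|_1\le C(\eta+\eps)\,.
\end{equation}

Let $\rho=C\gamma^{-d-1}$ and $W=\lceil(L\rho)^2\rceil$. Draw $\poly(k/(\eps\gamma))$ samples. Each affinely independent tuple $x_0,\dots,x_d$ of samples defines coordinates $y$ by $x=x_0+Ay$, where $A$ has columns $x_j-x_0$. The \emph{coarse grid} of the tuple consists of the hyperplanes $y_j=t$ with $t\in W^{-1}\Z$ and $|t|\le W$. Its \emph{fine grid} is defined in the same way with spacing $\eps/W$. Let $\mathcal H$ be the union of all the fine grids.

\begin{claim}\label{claim:grid}
With probability $0.99$, every visible component has a tuple with the following property. In coordinates where $G_i=N(0,I)$, the ball $\|x\|\le L$ lies in the region $|y|<W$, and the coarse grid cuts this region into parallelepipeds of diameter at most $C/L^2$.
\end{claim}
\begin{proof}
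View $f$ as a mixture in which one part is proportional to $\min(f,w_iG_i)$. That part has weight at least $\gamma\eps/k$, and its normalized density is at most $G_i/\gamma$. For $d+1$ independent standard Gaussian points, the conditions $\max_j\|x_j\|\le\rho$ and $\|A^{-1}\|\le\rho$ fail with probability at most $C/\rho$. Indeed, each column of $A$ is within distance $t$ of the span of the others with probability $O(t)$. For $d+1$ draws from our part, the failure probability is therefore at most $C\gamma^{-d-1}/\rho$. This is at most $1/2$ if the constant in $\rho$ is large enough. So with polynomially many samples, every visible component gets a tuple satisfying both conditions. The ball then lies in $|y|\le\rho(L+\rho)<W$, and the diameters are at most $C\rho/W$.
\end{proof}

Assume that this event holds. Let $\mathcal H^*\subseteq\mathcal H$ be the union of the coarse grids of these tuples. It has at most $m=kd(2W^2+1)$ members.

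Let $\Phi$ average a function over each bounded cell of the arrangement of $\mathcal H$ and set it to zero on the unbounded cells. This operator is positive and does not increase $L^1$ norms. A visible $G_i$ varies by a factor of at most $1+C\eps$ on each cell that meets its ball, so $\|\Phi\M'-\M'\|_1\le C\eps$. The arrangement has polynomially many cells. With probability $0.99$, polynomially many fresh samples therefore give a histogram $\wt f$ with $\int\wt f\le1$ and $\|\wt f-\Phi f\|_1\le\eps$. Then
\begin{equation}\label{eq:proxy}
\int(\M'-\wt f)_+\le\int(\M'-f)_++C\eps\,,\qquad\|\M'-\wt f\|_1\le C(\eta+\eps)\,.
\end{equation}

For a simplex $S$, let $\cC_S$ be the cone $\cC_{Q_0}$ in affine coordinates that take $S$ to $S_0$.

\begin{claim}\label{claim:uncrossed}
If no hyperplane of $\mathcal H^*$ crosses $S$, then some $q_S\in\cC_S$ has $\|\M'-q_S\|_S\le C\xi$.
\end{claim}
\begin{proof}
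Consider a visible component, in coordinates where $G_i=N(0,I)$. If the interior of $S$ misses the ball $\|x\|\le L$, then $G_i(S)\le\xi$. Otherwise $S$ lies in one parallelepiped of the coarse grid. The linear part of the map from $S_0$ to $S$ then has norm at most $1/2$. So $G_i$ has covariance at least $4I$ in the coordinates of $S_0$, and part~4 of Lemma~\ref{lem:cone} applies.
\end{proof}

\subsection{Finishing the Proof}

We do not know $\mathcal H^*$. We compete with it by iterative reweighting, a technique from geometric range searching \cite{CW}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $r=100m/\gamma$ and give each hyperplane of $\mathcal H$ weight $1$. Repeat the following for $t=\lceil r\ln|\mathcal H|\rceil$ rounds.
\begin{enumerate}
\item Apply Theorem~\ref{thm:cutting} to a simplex that contains the support of $\wt f$.
\item For each resulting simplex $S$, compute a nonzero $p_S\in\cC_S$ and a number $e_S>0$ with
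\[
\|\wt f-p_S\|_S\le e_S\le\inf_{p\in\cC_S}\|\wt f-p\|_S+\eps/r^d\,.
\]
\item For $\pi\in\mathcal H$, let $\phi_\pi$ be the fraction of $E=\sum_Se_S$ that comes from simplices crossed by $\pi$. Multiply the weight of $\pi$ by $1+\phi_\pi$.
\end{enumerate}
Step~2 takes polynomial time. We may restrict to $p(S)\le2$, and by \eqref{eq:markov} we may replace $p$ by its averages on a polynomially fine grid. What remains is a linear program.

In each round the weighted average of $\phi_\pi$ is at most $1/r$, so the final total weight is at most $|\mathcal H|e^{t/r}\le e^{2t/r}$. Since $1+\phi\ge2^\phi$ on $[0,1]$, each $\phi_\pi$ has average at most $3/r$ over the rounds. Choose a round uniformly at random. By Markov's inequality, $\sum_{\pi\in\mathcal H^*}\phi_\pi\le\gamma$ in that round with probability at least $0.97$. The simplices crossed by $\mathcal H^*$ then contribute at most $\gamma E$ to $E$. By Claim~\ref{claim:uncrossed} and \eqref{eq:proxy}, the other simplices contribute at most $C(\eta+\eps)$. Hence $E\le C(\eta+\eps)$.

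Let $K=\lceil\Lambda/\gamma\rceil$. In the coordinates of $S_0$, cut each $S$ by the grid of side $1/K$. Let $h$ be the reweighting of $p_S$ with respect to $\wt f$ on the resulting pieces, and let $h=0$ outside the simplices. If $S$ is crossed by $\mathcal H^*$, then $\|h-p_S\|_S\le e_S$ and so $\|h-\wt f\|_S\le2e_S$. Otherwise Lemma~\ref{lem:reweight} with $q=q_S$ gives
\[
\int_S(\M'-h)_+\le\int_S(\M'-\wt f)_++C\gamma\big(\|\M'-\wt f\|_S+e_S\big)+C\xi\,.
\]
Summing over all simplices and using \eqref{eq:visible} and \eqref{eq:proxy},
\[
\int(\M-h)_+\le w+\int(\M'-\wt f)_++C\gamma(\eta+\eps)\le(1+C\gamma)\eta+C\eps\,.
\]

It remains to turn $h$ into a GMM. In the coordinates of $S_0$, each piece $R$ is an intersection of $d+1$ slabs and has volume at least $K^{-d}/d!$. On $R$ we have $h=g_R$ for some $g_R\in\cC_{Q_0}$. By part~3 of Lemma~\ref{lem:cone}, the mass of $\bar g_R$ is at most $e^{CL^2}K^d$, and hence so is its maximum. Apply Theorem~\ref{thm:interval} with $\zeta=e^{-L^3}$ to each slab, and let $I_R$ be the product of the resulting functions. Then $I_R\le2$, and $|I_R-1_R|\le C\zeta$ outside a set of volume $C\zeta$. So $\|I_R\bar g_R-1_Rg_R\|_1$ is negligible.

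Each $I_R\bar g_R$ is a nonnegative combination of $\poly(L)$ Gaussians, and there are $O(r^dK^d)=k^d\poly(L/\gamma)$ pieces. Add these functions and normalize as in the proof of Lemma~\ref{lem:det}, using $\int h\le1$. Rescaling $\eps$ and $\gamma$ by constants completes the proof.
\end{proof}

\section{Basic Tools}\label{sec:tools}

\subsection{Riemann Sums of Gaussians}

The following is a multivariate form of \cite[Lemma 2.5]{LLM}.

\begin{fact}\label{fact:poisson}
Let $t>0$, let $\ell\ge C$, and let $G$ be a Gaussian density with covariance at least $\frac12(\ell t)^2I$. Then $|t^d\sum_{z\in t\Z^d}G(z)-1|\le2^{-\ell}$.
\end{fact}
\begin{proof}
By Poisson summation, the left side is at most $\sum_{v\in\Z^d\setminus\{0\}}e^{-\pi^2\ell^2\|v\|^2}$.
\end{proof}

\subsection{Counting Scales}

The next lemma is a standard argument with nested nets.

\begin{lemma}\label{lem:count}
Let $Y\subset\R^d$ be finite and let $J\ge1$ be an integer. At most $O(J|Y|)$ dyadic cubes $U$ admit points $x,y\in Y$ with $\dist(x,U)\le Cs(U)$ and $s(U)\le|x-y|\le2^Js(U)$.
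\end{lemma}
\begin{proof}
Let $Y_j=Y$ for very negative $j$. Inductively, let $Y_j$ be a maximal subset of $Y_{j-1}$ whose pairwise distances exceed $2^j$. Every point of $Y$ is within $2^{j+1}$ of $Y_j$.

Suppose $U$ has side $2^j$, and move $x$ and $y$ to their nearest points $x'$ and $y'$ in $Y_{j-3}$. Then $0<|x'-y'|\le2^{j+J+1}$. So $x'$ or $y'$ belongs to $D_j=Y_{j-3}\setminus Y_{j+J+2}$. If $x'\notin D_j$, then $x'$ is determined by $y'$, because at most one point of $Y_{j+J+2}$ lies within $2^{j+J+1}$ of $y'$. Thus there are at most $2|D_j|$ possibilities for $x'$, and each accounts for $O(1)$ cubes of side $2^j$. Finally, $\sum_j|D_j|\le(J+5)|Y|$.
\end{proof}

\subsection{Optimality of the Constants}

The second part of the next claim adapts the lower bound for histograms in \cite{CDSS2}.

\begin{claim}\label{claim:lower}
Let $k=2$ and $\kappa=1$. For $c<1$, no estimator achieves \eqref{eq:main} for all $\eps$ with $c$ in place of $1+\gamma$. For $c<2$ and small enough $\eps$ and $\delta$, no estimator, with any fixed number $n$ of samples, has error at most $c\cdot\OPT+\eps$ from every $f$ with probability $1-\delta$.
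\end{claim}
\begin{proof}
Take distinct spherical Gaussians $G_0,G_1$ and a small $\alpha>0$. Put $\bar f=(G_0+G_1)/2$, $u=\alpha(G_0-G_1)/2$ and $\M_\pm=\bar f\pm u$. Both $\M_\pm$ are at distance $\eta=\|u\|_1/2$ from $\bar f$, and they are $2\eta$ apart. Taking $f=\bar f$ proves the first statement.

By Lyapunov's convexity theorem, we can partition $\R^d$ into $W$ sets, each holding a $1/W$ share of each of $\bar f$, $u_+$ and $u_-$. Let $E$ include each set independently with probability $\alpha$. Choose a random sign, and put $f=\M_\pm\mp u1_E/\alpha$. Since $|u|\le\alpha\bar f$, this is a density, and it gives each set mass $1/W$. For either sign, $\mathbb Ef=\bar f$ and $\mathbb E\,\dtv(f,\M_\pm)=\eta$.

Let $W\to\infty$. With probability $1-o(1)$ the $n$ samples land in distinct sets, and on this event they are independent of the sign. Resampling whether those $n$ sets belong to $E$ changes $f$ by $o(1)$ in $L^1$ and makes $E$ independent of the samples. Up to $o(1)$, we may therefore treat the output $g$ as independent of both $E$ and the sign. Pointwise,
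\[
\mathbb E_E|g-f|\ge(1-2\alpha)|g-\M_\pm|+|u|\,.
\]
Integrating and averaging over the sign gives $\mathbb E\,\dtv(g,f)\ge(2-2\alpha)\eta-o(1)$. The supposed guarantee gives $\mathbb E\,\dtv(g,f)\le c\eta+\eps+\delta$. These bounds conflict if we take $\alpha$ small, and then $\eps$ and $\delta$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLS} J.~Acharya, I.~Diakonikolas, J.~Li, and L.~Schmidt. Sample-optimal density estimation in nearly-linear time. In \emph{SODA}, 2017.

\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, third edition, 2008.

\bibitem{BSZ} A.~Bhaskara, A.~T. Suresh, and M.~Zadimoghaddam. Sparse solutions to nonnegative linear systems and applications. In \emph{AISTATS}, 2015.

\bibitem{BKM} O.~Bousquet, D.~Kane, and S.~Moran. The optimal approximation factor in density estimation. In \emph{COLT}, 2019.

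\bibitem{CDSS} S.-O. Chan, I.~Diakonikolas, R.~A. Servedio, and X.~Sun. Efficient density estimation via piecewise polynomial approximation. In \emph{STOC}, 2014.

\bibitem{CDSS2} S.-O. Chan, I.~Diakonikolas, R.~A. Servedio, and X.~Sun. Near-optimal density estimation in near-linear time using variable-width histograms. In \emph{NIPS}, 2014.

\bibitem{Cha} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete \& Computational Geometry}, 9:145--158, 1993.

\bibitem{CW} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete \& Computational Geometry}, 4:467--489, 1989.

\bibitem{DL} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{DLS} I.~Diakonikolas, J.~Li, and L.~Schmidt. Fast and sample near-optimal algorithms for learning multidimensional histograms. In \emph{COLT}, 2018.

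\bibitem{TURF} Y.~Hao, A.~Jain, A.~Orlitsky, and V.~Ravindrakumar. TURF: A two-factor, universal, robust, fast distribution learning algorithm. In \emph{ICML}, 2022.

\bibitem{HC} H.~He and G.~Cheng. Sharp proper estimation of fixed-component Gaussian location mixtures in polynomial time. arXiv:2608.12701, 2026.

\bibitem{LS} J.~Li and L.~Schmidt. Robust and proper learning for mixtures of Gaussians via systems of polynomial inequalities. In \emph{COLT}, 2017.

\bibitem{LLM} A.~Liu, J.~Li, and A.~Moitra. Robust model selection and nearly-proper learning for GMMs. In \emph{NeurIPS}, 2022. arXiv:2106.02774.

\bibitem{Mat} J.~Matou\v{s}ek. Cutting hyperplane arrangements. \emph{Discrete \& Computational Geometry}, 6:385--406, 1991.

\bibitem{Wil} D.~R. Wilhelmsen. A Markov inequality in several dimensions. \emph{Journal of Approximation Theory}, 11:216--220, 1974.

\end{thebibliography}

\end{document}
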